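\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\tm}{\boldsymbol{u}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\title{Chiral bimerons up to the critical coupling}
\author{Claude}
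\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Easy-plane chiral magnets support bound vortex--antivortex pairs called bimerons. Their existence on the plane, and their emergence from minimizers on large tori, have been known for weak Dzyaloshinskii--Moriya coupling $\lambda$. We prove both in the optimal range $0<|\lambda|\le1$. The large-domain limit is a single, globally minimizing bimeron, and no energy is lost in the limit. At $|\lambda|=1$, where coercivity fails, the energy is understood modulo a null Lagrangian. For $0<|\lambda|<1$ we also prove unique continuation at infinity. It implies that identical minimizers attract, and that the same conclusions hold in infinitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}

Maps from the plane to the sphere with finite Dirichlet energy fall into classes labelled by their degree. Once lower-order terms break conformal invariance, a minimizing sequence in such a class may lose degree to a harmonic bubble, or it may split into pieces that drift apart. Bubbling is ruled out by strict energy bounds, as in the work of Brezis and Coron \cite{BC}. Splitting is ruled out by strict subadditivity, as in the theory of Skyrme models \cite{Esteban,LY}. For chiral magnets with a perpendicular background, this programme was carried out in unit degree in \cite{Melcher,DM,BMS}.

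\subsubsection*{Chiral bimerons}
With easy-plane anisotropy, the energy of a field $\m=(m,m_3):\T^2\to\St$ on the unit torus is
\[
E_{\lambda,\eps}(\m)=\int_{\T^2}\frac{|\nabla\m|^2}{2}+\lambda\,(\nabla\cdot m)\frac{m_3}{\eps}+\frac12\Big(\frac{m_3}{\eps}\Big)^2\dd x .
\]
Bacho and Melcher \cite{BM} show that unit-degree minimizers exist for $0<|\lambda|<1$. Their Theorem~4 concerns the large-domain limit $\eps\to0$. It states that, if $0<|\lambda|<\lambda_0\ll1$, rescaled minimizers subconverge weakly in $H^2_\loc$ to a unit-degree critical point on $\R^2$. The energy between the core and the far field is bounded there by $c\lambda^2$. Deng, Ignat and Lamy \cite{DIL} work directly on $\R^2$, with an equivalent form of the chiral term. They prove existence and asymptotics of unit-degree minimizers, again for small coupling. Both papers compare the field with a M\"obius map through the rigidity estimate of \cite{BMS}, and this comparison is useful only for small $\lambda$.

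\subsubsection*{The critical coupling}
The uniform state gives way to a spiral at $|\lambda|=1$, see \cite{CPK}. Bachmann, Lianeris and Komineas \cite{BLK}, whose parameter is $\lambda/2$, compute bimerons well outside the conformal regime. They observe algebraic tails, and they expect the two merons to detach completely when the threshold is reached. Bound states of several bimerons are found numerically in \cite{ML}.

\medskip
We show that the large-domain limit is a globally minimizing bimeron, carrying all of the energy, for every $0<|\lambda|\le1$. In particular, the merons are still bound at the threshold. For $\lambda=0$ and for $|\lambda|>1$ there is no unit-degree minimizer on the plane, so the range is optimal.

In Section~\ref{sec:bounds} we prove that a field of degree $d$ has energy at least $\pi(4-3\lambda^2)|d|$. Unlike the bound $4\pi(1-\lambda^2)|d|$ of \cite{BM}, this does not degenerate at the threshold, and it prevents a bimeron from splitting into solitons of higher degree. The use of null Lagrangians for such bounds is familiar from \cite{Melcher,DM}.

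In Section~\ref{sec:reduced} we deal with the loss of coercivity at $|\lambda|=1$. An isolated vortex can then have finite energy, but an antivortex cannot, and a field without winding can be made constant near infinity at arbitrarily small cost.

In Section~\ref{sec:limit} we prove the main result, Theorem~\ref{thm:main}. It follows from a description of the large-domain limit in arbitrary degree, Theorem~\ref{thm:split}.

In Section~\ref{sec:higher} we extend the main result, for each $0<|\lambda|<1$, to infinitely many degrees (Theorem~\ref{thm:higher}). Binding through the leading multipole is an idea from the Skyrme model, see Manton, Schroers and Singer \cite{MSS}. Here the far field has a massive as well as a massless mode, so a soliton might conceivably have no multipoles at all. This is excluded in Appendix~\ref{sec:uc}.

Two questions are left open. We do not decide whether the minimizer at $|\lambda|=1$ has finite Dirichlet energy, nor whether minimizers exist in every degree.

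\section{Energy bounds}\label{sec:bounds}

Rescaling turns $E_{\lambda,\eps}$ into
\[
E(\m)=\int e(\m)\dd x,\qquad e(\m)=\tfrac12|\nabla\m|^2+\lambda(\nabla\cdot m)m_3+\tfrac12m_3^2,
\]
on $\T^2_L=\R^2/L\Z^2$, $L=1/\eps$. On the plane we consider $E$ on
\[
\W=\{\m\in H^1_\loc(\R^2;\St):\nabla\m,\ m_3\in L^2\},
\]
and set
\[
I_d=\inf\{E(\m):\m\in\W,\ \deg\m=d\}.
\]
Here $\deg\m=\frac1{4\pi}\int\omega(\m)\dd x\in\Z$, with $\omega(\m)=\m\cdot\del_1\m\times\del_2\m$. The substitution $m\mapsto-m$ preserves the degree and reverses the sign of $\lambda$, so we assume $\lambda\ge0$ in all proofs. The substitution $\m\mapsto-\m$ gives $I_{-d}=I_d$. Energy and degree are invariant under the \emph{corotations} $\m\mapsto(e^{ia}m,m_3)(e^{-ia}\,\cdot)$. Constants may depend on $\lambda$, and $(r,\vartheta)$ are polar coordinates.

Away from the poles we write
\[
\m=(n\cos\theta,\sin\theta),\qquad n=(\cos\phi,\sin\phi),\qquad\tau=(-\sin\phi,\cos\phi),
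\]
with $|\theta|<\pi/2$, and $\del_n=n\cdot\nabla$, $\del_\tau=\tau\cdot\nabla$. Then $|\nabla\m|^2=|\nabla\theta|^2+\cos^2\theta\,|\nabla\phi|^2$ and
\begin{equation}\label{eq:angles}
\begin{gathered}
\nabla\cdot m=\cos\theta\,\del_\tau\phi-\sin\theta\,\del_n\theta,\qquad
\nabla\times m=\cos\theta\,\del_n\phi+\sin\theta\,\del_\tau\theta,\\
\omega(\m)=\cos\theta\,(\del_n\phi\,\del_\tau\theta-\del_\tau\phi\,\del_n\theta).
\end{gathered}
\end{equation}

Let $\W_c\subset\W$ consist of the fields that are constant outside a compact set. Suppose that $R\ge1$ and that $\sigma_R=R\int_{\del D_R}|\nabla\m|^2+m_3^2\dd s$ is small. Then $\m|_{\del D_R}$ is uniformly close to a point of the equator. Interpolate $(\phi,\theta)$ linearly in $r\in[R,2R]$ between this trace and $(\bar\phi,0)$, where $\bar\phi$ is the mean of $\phi$ on $\del D_R$. This extends $\m|_{D_R}$ to some $\tilde\m\in\W_c$ with
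\begin{equation}\label{eq:ext}
\int_{\R^2\setminus D_R}|\nabla\tilde\m|^2+\tilde m_3^2\dd x\le C\sigma_R .
\end{equation}
For $\m\in\W$ we have $\liminf_{R\to\infty}\sigma_R=0$. By the density of smooth maps \cite{ScU}, $I_d$ is therefore also the infimum over smooth fields of degree $d$ in $\W_c$. After a corotation, such fields can be placed side by side. Hence
\begin{equation}\label{eq:subadd}
I_{d+d'}\le I_d+I_{d'} .
\end{equation}
For Lipschitz fields in $\W_c$ or on a torus, and bounded Borel functions $g$, the area formula gives
\begin{equation}\label{eq:area}
\int g(m_3)\,\omega(\m)\dd x=2\pi\deg\m\int_{-1}^1g(s)\dd s .
\end{equation}

\begin{prop}\label{prop:bounds}
\leavevmode
\begin{enumerate}
\item If $0<|\lambda|\le1$, then $I_1<4\pi$, and $I_d\ge\pi(4-3\lambda^2)|d|$ for all $d\in\Z$.
\item If $\lambda=0$, then $I_1=4\pi$ is not attained.
\item If $|\lambda|>1$, then $I_d=-\infty$ for all $d$. For small $\eps$, the infimum of $E_{\lambda,\eps}$ in degree $d$ is below $-c\eps^{-2}$, and all fields below this level satisfy $\int_{\T^2}m_3^2\dd x\ge c'$. The constants $c,c'>0$ do not depend on $\eps$.
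\end{enumerate}
\end{prop}

\subsection{Upper bound constructions}
The bound $I_1<4\pi$ is known from \cite{BM,DIL}. We recall the argument. Let $\chi$ be a non-increasing cut-off function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The field
\[
\m=(\cos\Theta,\ \sin\Theta\sin\vartheta,\ \sin\Theta\cos\vartheta),\qquad\Theta(r)=2\arctan\frac{\chi(r/R)}r,
\]
has unit degree. As $R\to\infty$, it satisfies $\frac12\int|\nabla\m|^2=4\pi+O(R^{-2})$, $\int m_3^2=O(\ln R)$ and
\[
\int(\nabla\cdot m)m_3\dd x=\pi\int_0^\infty\sin^2\Theta\,|\Theta'|\,r\dd r\ge c>0 .
\]
Under $\m\mapsto\m(\cdot/\rho)$, $\rho\in\R\setminus\{0\}$, these three quantities are multiplied by $1$, $\rho^2$ and $\rho$. Optimizing in $\rho$ gives $I_1\le4\pi+CR^{-2}-c\lambda^2/\ln R$. Thus $I_1<4\pi$ if $\lambda\neq0$. If $\lambda=0$, the inequality $\frac12|\nabla\m|^2\ge|\omega(\m)|$ shows that $I_1=4\pi$. A minimizer would then have $m_3=0$, hence degree zero. This proves (2).

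For (3), take $\phi=t\psi$ and $\theta=-\lambda t\,\del_2\psi$ with $\psi\in C_c^\infty(\R^2)$. The energy is
\[
\frac{t^2}2\int(\del_1\psi)^2+(1-\lambda^2)(\del_2\psi)^2+\lambda^2|\nabla\del_2\psi|^2\dd x+O(t^3).
\]
It is negative for $\psi(x)=\psi_0(x_1/R^2,x_2/R)$ with $\psi_0\ne0$, $R$ large and $t$ small. Next to a fixed field of degree $d$ we can place arbitrarily many copies of this degree-zero field in $\R^2$, and a number of order $L^2$ in $\T^2_L$. The last assertion of (3) follows from $e(\m)\ge-Cm_3^2$.

\subsection{The lower bound}
First let $\lambda=1$, and let $\m\in\W_c$ be smooth of degree $d$. Write $s=m_3$ and
\[
\tilde e=e(\m)-\tfrac14\nabla\cdot(s|s|\,m),
\]
so that $\int\tilde e\dd x=E(\m)$. Away from the poles put
\[
X=\del_n\theta,\quad Y=\cos\theta\,\del_\tau\phi,\quad X'=\del_\tau\theta,\quad Y'=\cos\theta\,\del_n\phi .
\]
We have $\nabla\cdot m=Y-sX$, $m\cdot\nabla s=(1-s^2)X$ and $\omega=X'Y'-XY$. Therefore
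\[
\tilde e=\tfrac12(X^2+Y^2+s^2)+p\,sX+q\,sY+\tfrac12(X'^2+Y'^2),
\]
where
\[
p(s)=-\sgn(s)\big(\tfrac12+|s|-\tfrac34s^2\big),\qquad q(s)=1-\tfrac14|s| .
\]
Note that $|p|\le5/6$. Let $g$ be either of the two functions $pq\pm\sqrt{(1-p^2)(1-q^2)}$. Then
\[
\begin{pmatrix}1&g&p\\ g&1&q\\ p&q&1\end{pmatrix}
\]
is the Gram matrix of three unit vectors in a plane. Consequently
\[
\tfrac12(X^2+Y^2+s^2)+p\,sX+q\,sY\ge-gXY,\qquad\tfrac12(X'^2+Y'^2)\ge gX'Y' ,
\]
and so $\tilde e\ge g(m_3)\,\omega$. This also holds almost everywhere on $\{|m_3|=1\}$, since $\nabla\m=0$ almost everywhere on that set. As $pq$ is odd, \eqref{eq:area} and the appropriate choice of sign yield
\[
E(\m)\ge4\pi|d|\int_0^1\sqrt{(1-p^2)(1-q^2)}\dd s .
\]
On $[0,1]$ we have $1-q^2=\frac s2(1-\frac s8)$ and, by concavity, $\sqrt{1-s/8}\ge1-s/15$. The integral is therefore at least
\[
\frac{\sqrt{11}}6\int_0^1\sqrt{\frac s2}\,\Big(1-\frac s{15}\Big)\dd s=\frac{4\sqrt{22}}{75}>\frac14 .
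\]
This settles the case $\lambda=1$. For $0<\lambda<1$ we use
\[
E(\m)=\frac{1-\lambda^2}2\int|\nabla\m|^2\dd x+\lambda^2E^{(1)}\big(\m(\lambda\,\cdot)\big)\ge4\pi(1-\lambda^2)|d|+\pi\lambda^2|d| ,
\]
where $E^{(1)}$ is the energy with coupling $1$. Proposition~\ref{prop:bounds} is proved. \qed

\section{Fields of finite reduced energy}\label{sec:reduced}

From now on $0<\lambda\le1$. We have $e(\m)=f(\m)-\det\nabla m$, where
\[
f(\m)=\tfrac12\Big((\nabla\times m)^2+|\nabla m_3|^2+(\nabla\cdot m+\lambda m_3)^2+(1-\lambda^2)m_3^2\Big)\ge0 .
\]
The \emph{reduced energy} $F(\m)=\int f(\m)\dd x$ thus equals $E(\m)$ on tori and on $\W_c$, and by \eqref{eq:ext} also on $\W$. Let $\chi$ be a Lipschitz function on a torus, or one with compact support in $\R^2$. Applying $\int|\nabla v|^2=\int(\nabla\cdot v)^2+(\nabla\times v)^2$ to $v=\chi m$ gives
\begin{equation}\label{eq:local}
\int\chi^2|\nabla\m|^2\dd x\le C\int\chi^2\big(f(\m)+m_3^2\big)+|\nabla\chi|^2\dd x .
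\end{equation}

Let $\A$ be the set of locally Lipschitz fields $\m:\R^2\to\St$ with $F(\m)<\infty$ and $m_3(x)\to0$ as $|x|\to\infty$. Let $w(\m)$ be the winding number of $m$ on large circles, and let $\A_0=\{\m\in\A:w(\m)=0\}$. Fix a continuous even function $\gamma$ which vanishes on $[-\frac12,\frac12]$ and satisfies $\int_0^1\gamma=1$. On $\A_0$ we define
\begin{equation}\label{eq:deg}
\deg\m=\frac1{4\pi}\int\gamma(m_3)\,\omega(\m)\dd x .
\end{equation}
By \eqref{eq:ext} and \eqref{eq:area}, this is the usual degree if $\m\in\W$.

\begin{prop}\label{prop:relaxed}
If $\m\in\A$, then $w(\m)\in\{0,1\}$. If $\m\in\A_0$, then $d=\deg\m$ is an integer and $F(\m)\ge I_d$.
\end{prop}

For $\lambda<1$, \eqref{eq:local} gives $\A\subset\W$, so the proposition is of interest for $\lambda=1$. The far field is then essentially a unit vector field with square integrable curl. Regularity effects for such fields are studied in \cite{BGLS}. The special role of the winding numbers $0$ and $1$ when one elastic constant vanishes also appears in \cite{Vortex}.

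Fix $\m\in\A$, and $R_0$ such that $|m_3|\le\frac12$ outside $D_{R_0}$. In this region \eqref{eq:angles} gives
\begin{equation}\label{eq:control}
|\nabla\theta|^2+(\del_n\phi)^2+(\del_\tau\phi+\lambda\tan\theta)^2\le Cf,\qquad|\nabla\phi|^2\le C(f+\theta^2).
\end{equation}

\begin{lemma}\label{lem:winding}
$w(\m)\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $p=x\cdot\tau$. Since $\mathrm dp=\tau\cdot\mathrm dx-(x\cdot n)\,\mathrm d\phi$, we have
\[
\mathrm d\big(|p|\,\mathrm d\phi\big)=-\sgn(p)\,\del_n\phi\ \mathrm dx_1\wedge\mathrm dx_2 .
\]
As $\del_n\phi$ is square integrable, Stokes' theorem shows that $\int_{\del D_R}|p|\,\mathrm d\phi=o(R)$. On $\del D_R$ we have $|p|=R|\sin\psi|$, where $\psi=\phi-\vartheta$ has winding number $w-1$. Hence
\[
o(1)=\int_{\del D_R}|\sin\psi|\,(\mathrm d\psi+\mathrm d\vartheta)=4(w-1)+\int_0^{2\pi}|\sin\psi|\dd\vartheta .
\]
It follows that $-2\pi\le4(w-1)\le0$.
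\end{proof}

\begin{lemma}\label{lem:cubic}
$m_3\in L^3(\R^2)$.
\end{lemma}

\begin{proof}
Outside $D_{R_0}$ put $t=\lambda\tan\theta\in[-1,1]$ and $V=2|t|\nabla^\perp\phi-t|t|\,n$, where $\nabla^\perp=(-\del_2,\del_1)$. By \eqref{eq:control},
\[
\nabla\cdot\big(|t|\nabla^\perp\phi\big)=\sgn(t)\,(\del_\tau t\,\del_n\phi-\del_nt\,\del_\tau\phi)=|t|\,\del_nt+O(f).
\]
Also $\nabla\cdot(t|t|n)=2|t|\del_nt+t|t|\del_\tau\phi$. Using \eqref{eq:control} again,
\[
\nabla\cdot V=|t|^3+O\big(t^2\sqrt f+f\big)\ge\tfrac12|t|^3-Cf,\qquad|V|\le C(t^2+f).
\]
Let $\chi$ be a cut-off function supported in $D_{2R}\setminus D_{R_0}$ and equal to $1$ on $D_R\setminus D_{R_0+1}$, with $\nabla\chi$ bounded in $L^3\cap L^\infty$ independently of $R$. Testing with $\chi^3$ gives
\[
\int\chi^3|t|^3\dd x\le CF(\m)+C\int\chi^2t^2|\nabla\chi|\dd x .
\]
Apply Young's inequality and let $R\to\infty$.
\end{proof}

\subsubsection*{Cut-off argument}
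Multiplying $\phi$ by a cut-off function would destroy the control on $\del_n\phi$. We truncate $\phi$ instead, and average over the level of truncation.

\begin{proof}[Proof of Proposition~\ref{prop:relaxed}]
Let $w(\m)=0$, so that $\phi$ is single-valued outside $D_{R_0}$. Given $R>R_0$, a logarithmic cut-off provides a compactly supported Lipschitz function $\zeta\ge0$ with $\zeta\ge|\phi|+2$ on $\del D_R$ and $\int|\nabla\zeta|^2\le1/R$. Write $T_b(s)=\max\{-b,\min\{s,b\}\}$. For $a\in[0,1]$ define, outside $D_R$,
\[
b_a=(\zeta-|\phi-a|)_+,\qquad\phi_a=a+T_\zeta(\phi-a),\qquad\theta_a=T_{b_a}(\theta).
\]
The angles $(\phi_a,\theta_a)$ agree with $(\phi,\theta)$ on $\del D_R$, and they equal $(a,0)$ where $\zeta=0$. They therefore extend $\m|_{D_R}$ to a Lipschitz field $\m_a\in\W_c$. Since $|\theta_a|\le|\theta|$, \eqref{eq:area} and \eqref{eq:deg} give $\deg\m_a=d$. In particular $d\in\Z$.

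Almost everywhere outside $D_R$, one of the following cases occurs.
\begin{enumerate}
\item $b_a>0$ and $b_a\ge|\theta|$. Then $\m_a=\m$ and $f(\m_a)=f(\m)$.
\item $b_a=0$. Then $\theta_a=0$ and $\phi_a=a\pm\zeta$, so $f(\m_a)=\frac12|\nabla\zeta|^2$.
\item $0<b_a<|\theta|$. Then $\phi_a=\phi$ and $\theta_a=\pm b_a$, so \eqref{eq:control} gives $f(\m_a)\le C(f(\m)+|\nabla\zeta|^2+\theta^2)$.
\end{enumerate}
For fixed $x$, the third case occurs for a set of $a$ of measure at most $2|\theta(x)|$. Consequently
\[
I_d\le\int_0^1F(\m_a)\dd a\le F(\m)+\frac CR+C\int_{\R^2\setminus D_R}f(\m)+|\theta|^3\dd x .
\]
By Lemma~\ref{lem:cubic}, the right-hand side tends to $F(\m)$ as $R\to\infty$.
\end{proof}

\section{The large-domain limit}\label{sec:limit}

The Euler--Lagrange equation of both $E$ and $F$ is
\begin{equation}\label{eq:EL}
\Delta\m+|\nabla\m|^2\m=(\boldsymbol 1-\m\otimes\m)\binom{-\lambda\nabla m_3}{\lambda\nabla\cdot m+m_3}.
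\end{equation}

\begin{thm}\label{thm:main}
Let $0<|\lambda|\le1$ and $d=\pm1$. For small $\eps$, the energy $E_{\lambda,\eps}$ has minimizers of degree $d$ on $\T^2$. Let $\eps_k\to0$, and let $\m_k$ be any such minimizers. Then there are points $x_k$ such that, along a subsequence,
\[
\tm_k=\m_k(x_k+\eps_k\,\cdot)\to\m\quad\text{in }C^\infty_\loc(\R^2;\St).
\]
The limit is a solution of \eqref{eq:EL} in $\A_0$ of degree $d$. It minimizes $F$ among all fields of degree $d$ in $\A_0\cup\W$, and
\[
F(\m)=I_d=\lim_{k\to\infty}E_{\lambda,\eps_k}(\m_k).
\]
If $|\lambda|<1$, then $\m\in\W$, so that $\m$ minimizes $E$ in degree $d$. In that case, on the full period cells $Q_k=(-\frac1{2\eps_k},\frac1{2\eps_k})^2$,
\begin{equation}\label{eq:strong}
\int_{Q_k}|\nabla(\tm_k-\m)|^2+(u_{3,k}-m_3)^2\dd x\to0 .
\end{equation}
\end{thm}

By Proposition~\ref{prop:bounds}, the range of $\lambda$ cannot be enlarged. We first treat arbitrary degrees.

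\begin{thm}\label{thm:split}
Let $0<|\lambda|\le1$ and $d\ne0$. For large $L$, the infimum $I_d(L)$ of $E$ in degree $d$ on $\T^2_L$ is attained, and $I_d(L)\to I_d$. Let $\tm_k$ be minimizers on $\T^2_{L_k}$, with $L_k\to\infty$. Along a subsequence there are points $x_k^1,\dots,x_k^J$, whose mutual distances tend to infinity, such that $\tm_k(x_k^j+\cdot)\to\m^j$ in $C^\infty_\loc$. Each $\m^j\in\A_0$ solves \eqref{eq:EL}, has bounded derivatives of all orders, and has degree $d_j\ne0$. Moreover,
\[
F(\m^j)=I_{d_j},\qquad\sum_jd_j=d,\qquad\sum_jI_{d_j}=I_d .
\]
\end{thm}

\subsection{Uniform regularity}
Fix $\kappa\in(I_1,4\pi)$ and consider, on all of $H^1(\T^2_L;\St)$,
\[
G(\m)=E(\m)+\kappa\,|\deg\m-d| .
\]
Minimizing sequences are bounded in $H^1$. The densities $\frac12|\nabla\m|^2\pm\frac\kappa{4\pi}\omega(\m)$ are non-negative quadratic forms in $\nabla\m$ with coefficients continuous in $\m$. As in \cite{BC}, their integrals are weakly lower semicontinuous. The remaining terms of $E$ are weakly continuous. So $G$ is the maximum of two weakly lower semicontinuous functionals, and it has a minimizer.

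The degree is locally constant in $H^1$, so every minimizer of $G$ solves \eqref{eq:EL} weakly. Weak solutions are smooth by H\'elein's argument \cite{Helein}; see \cite[Remark~1]{BM}, where the size of $\lambda$ plays no role. Since each field in $\W_c$ fits into all large tori,
\begin{equation}\label{eq:upper}
\min G\le I_d(L)\le I_d+o(1)\qquad\text{as }L\to\infty .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $\tm_k$ minimize $G$ on $\T^2_{L_k}$, with $L_k\to\infty$. Then $\sup_k\|\nabla^j\tm_k\|_{L^\infty}<\infty$ for every $j$.
\end{lemma}

\begin{proof}
By elliptic estimates for \eqref{eq:EL}, it suffices to treat $j=1$. Suppose that $M_k=\max|\nabla\tm_k|=|\nabla\tm_k(y_k)|\to\infty$ along a subsequence. The maps $\tm_k(y_k+\cdot/M_k)$ then subconverge in $C^1_\loc$ to a non-constant harmonic map $\h:\R^2\to\St$. By \eqref{eq:local} and \eqref{eq:upper}, the Dirichlet energy of $\tm_k$ on unit disks is bounded, so $\h$ has finite energy. It is therefore a rational function of $z$ or of $\bar z$, of some degree $q\ne0$ and with energy $4\pi|q|$, see \cite{SaU,Lemaire}.

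Take $R$ large and then $k$ large. Inside $D_{R/M_k}(y_k)$, replace $\tm_k$ by an extension of its trace which has values near $\h(\infty)$ and small Dirichlet energy. This changes the degree by $-q$. For both fields, the lower-order terms on this disk tend to zero. Thus $G$ decreases by at least $(4\pi-\kappa)|q|-o(1)$, a contradiction.
\end{proof}

\subsection{The cores}

\begin{lemma}\label{lem:clear}
For all $M,\sigma>0$ there are $R,\eta>0$ such that every field with $|\nabla\m|\le M$ on $\R^2$ and $|m_3(0)|\ge\sigma$ satisfies $\int_{D_R}f(\m)\dd x\ge\eta$.
\end{lemma}

\begin{proof}
Otherwise, compactness and lower semicontinuity give a Lipschitz field on $\R^2$ with $f(\m)=0$ and $m_3(0)\ne0$. Then $\nabla\cdot m=-\lambda m_3$ is a non-zero constant. Since $|m|\le1$, this contradicts the divergence theorem on large disks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
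We begin with minimizers $\tm_k$ of $G$ on $\T^2_{L_k}$. By \eqref{eq:upper} and Lemmas~\ref{lem:reg} and~\ref{lem:clear}, the set $Z_k=\{|u_{3,k}|\ge\frac12\}$ is covered by a bounded number of disks of fixed radius. Pass to a subsequence and merge those disks that stay at bounded distance. We obtain $J\ge0$, a radius $R_0$, and points $x_k^1,\dots,x^J_k\in Z_k$ with diverging mutual distances, such that $Z_k\subset\bigcup_jD_{R_0}(x_k^j)$.

Along a further subsequence, $\tm_k(x_k^j+\cdot)\to\m^j$ in $C^\infty_\loc$. The limits solve \eqref{eq:EL} and have bounded derivatives. Since $f\ge0$,
\[
\sum_jF(\m^j)\le\liminf_{k\to\infty}E(\tm_k).
\]
Lemma~\ref{lem:clear} shows that $F(\m^j)>0$ and that $m_3^j\to0$ at infinity. Thus $\m^j\in\A$.

The horizontal part of $\tm_k$ does not vanish outside the disks $D_{R_0}(x^j_k)$. Stokes' theorem for the closed form $\mathrm d\phi$ on their complement gives $\sum_jw(\m^j)=0$. By Proposition~\ref{prop:relaxed}, no term of this sum is negative. Hence every $\m^j$ lies in $\A_0$. Let $d_j=\deg\m^j$ and $d'=\sum_jd_j$. By \eqref{eq:area} and \eqref{eq:deg}, $\deg\tm_k=d'$ for large $k$. Now \eqref{eq:upper}, Proposition~\ref{prop:relaxed} and \eqref{eq:subadd} give
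\begin{align*}
I_d\ge\limsup_{k\to\infty}G(\tm_k)&\ge\liminf_{k\to\infty}G(\tm_k)\ge\sum_jF(\m^j)+\kappa|d-d'|\\
&\ge\sum_jI_{d_j}+\kappa|d-d'|\ge I_d+(\kappa-I_1)|d-d'| .
\end{align*}
So $d'=d$, and equality holds throughout. In particular $I_{d_j}=F(\m^j)>0=I_0$, whence $d_j\ne0$.

The sequence was arbitrary. Therefore $\min G\to I_d$, and for large $L$ every minimizer of $G$ has degree $d$. For such $L$ we have $\min G=I_d(L)$, and the minimizers of $G$ are exactly the minimizers of $E$ in degree $d$.
\end{proof}

\subsection{Absence of splitting}
We call $d\neq0$ \emph{binding} if $I_d<I_{d_1}+\dots+I_{d_J}$ whenever $d=d_1+\dots+d_J$ with $J\ge2$ and all $d_j\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bounds}, $I_q\ge2\pi>I_1/2$ for $|q|\ge2$, and $I_{\pm1}=I_1>I_1/2$. Hence $\pm1$ are binding. The rest of the proof applies to every binding degree.

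In Theorem~\ref{thm:split} we must have $J=1$. Together with Proposition~\ref{prop:relaxed}, this gives the convergence, the minimality of the limit and the convergence of the energies. It follows that
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{Q_k\setminus D_R}f(\tm_k)\dd x=0 .
\]
If $\lambda<1$, then $\m\in\A\subset\W$ and $u_{3,k}^2\le Cf(\tm_k)$. Apply \eqref{eq:local} on the torus with a logarithmic cut-off that vanishes on $D_R$ and equals $1$ outside $D_{R^2}$. We find
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{Q_k\setminus D_{R^2}}|\nabla\tm_k|^2+u_{3,k}^2\dd x=0 .
\]
With the local convergence, this proves \eqref{eq:strong}.
\end{proof}

\section{Bound states of higher degree}\label{sec:higher}

\begin{thm}\label{thm:higher}
Let $0<|\lambda|<1$. Then $I_{2d}<2I_d$ for every $d\ne0$. For every integer $K\ge1$, at least $\log_3(2K+1)$ of the degrees $1,\dots,4K$ are binding. If $\lambda^2\le8/9$, then $d=2$ is binding. All conclusions of Theorem~\ref{thm:main} hold for every binding degree.
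\end{thm}

In this section $0<\lambda<1$, and $\m$ is one of the limits $\m^j$ in Theorem~\ref{thm:split}. Thus $\m\in\W\cap\A_0$ is a non-constant minimizer in its degree, with bounded derivatives of all orders. We put
\[
\beta=1-\lambda^2,\qquad\Delta_\beta=\del_1^2+\beta\del_2^2,\qquad z=z(x)=x_1+ix_2/\sqrt\beta ,
\]
so that $\Delta_\beta$ is the Laplacian in the variable $z$.

\subsection{The far field}
Extend the angles $u=(\phi,\theta)$ from the exterior of a large disk to smooth functions on $\R^2$. Outside the disk, \eqref{eq:EL} reads
\begin{equation}\label{eq:system}
\cL u=N(u,\nabla u),\qquad\cL=\begin{pmatrix}-\Delta&-\lambda\del_2\\ \lambda\del_2&1-\Delta\end{pmatrix},
\end{equation}
where
\begin{align*}
N_1&=\lambda(\del_\tau\theta-\del_2\theta)-2\tan\theta\,\nabla\theta\cdot\nabla\phi,\\
N_2&=\lambda(\del_2\phi-\cos^2\theta\,\del_\tau\phi)+\sin\theta\cos\theta\,|\nabla\phi|^2+\theta-\sin\theta\cos\theta .
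\end{align*}
The determinant of $\cL$ is $P(D)=\Delta^2-\Delta_\beta$, with symbol $P(\xi)=|\xi|^4+\xi_1^2+\beta\xi_2^2$.

\begin{prop}\label{prop:tail}
After a corotation, there are an integer $\ell\ge1$ and $\alpha\in\C\setminus\{0\}$ such that $h=\Re(\alpha z^{-\ell})$ satisfies, for all $j\ge0$ and as $r\to\infty$,
\[
\nabla^j(\phi-h)=o(r^{-\ell-j}),\qquad\nabla^j(\theta+\lambda\del_2h)=o(r^{-\ell-1-j}).
\]
\end{prop}

\begin{proof}
\emph{Step 1: initial decay.} Let $\mathcal E(R)=\int_{\R^2\setminus D_R}|\nabla\m|^2+m_3^2\dd x$. By \eqref{eq:angles}, $(\nabla\cdot m)^2\le(1+m_3^2)|\nabla\m|^2$. Hence $e(\m)\ge c(|\nabla\m|^2+m_3^2)$ near infinity. If $R$ is large and $\sigma_R=-R\mathcal E'(R)$ is small, the field $\tilde\m$ in \eqref{eq:ext} has the same degree as $\m$, and minimality gives $\mathcal E(R)\le-CR\,\mathcal E'(R)$. If $\sigma_R$ is not small, this inequality is trivial. Thus $\mathcal E$ decays like a negative power of $R$.

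By Poincar\'e's inequality, the means of $\phi$ over dyadic annuli converge at a power rate. After a corotation we may take the limit to be $0$. Comparing means over the disks $D_{2^i}(x)$, $1\le2^i\le|x|/2$, shows that $\|u\|_{L^2(D_1(x))}$ also decays like a power. Interpolation with the bounds on higher derivatives gives some $a\in(0,1)$ such that $\nabla^ju=O(r^{-a})$ for all $j\ge0$.

\emph{Step 2: each derivative gains a power.} Assign the weight $j$ to $\nabla^j\phi$ and the weight $j+1$ to $\nabla^j\theta$, for $j\ge0$. We claim that
\begin{equation}\label{eq:symbol}
\text{every quantity of weight $j$ is }O(r^{-a-j}).
\end{equation}
By \eqref{eq:system},
\[
P(D)\phi=N_0:=(1-\Delta)N_1+\lambda\del_2N_2 .
\]
Both $\nabla^{j-2}N_0$ and $\nabla^{j-1}N_2$ are sums, with bounded coefficients, of products of at least two weighted quantities whose total weight is at least $j$.

For $j\ge2$ and $R\ge2$ we have the interior estimate
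\begin{equation}\label{eq:interior}
|\nabla^jv(x)|\le CR^{-j}\sup_{D_R(x)}|v|+C\ln R\,\sup_{D_R(x)}|\nabla^{j-2}P(D)v| .
\end{equation}
Indeed, the symbol $-\xi_i\xi_{i'}/P(\xi)$ lies in $L^2$, and its derivatives of order $l$ are $O(|\xi|^{-l})$. Its kernel $\mathcal K$ therefore lies in $L^2$ and satisfies $|\nabla^l\mathcal K|\le C|x|^{-2-l}$. If $\chi_R$ is a standard cut-off for $D_R$, then $\|\chi_R\mathcal K\|_{L^1}\le C\ln R$ and $P(D)(\chi_R\mathcal K)=\del_i\del_{i'}\delta_0+\rho_R$, with $\|\nabla^{j-2}\rho_R\|_{L^1}\le CR^{-j}$. Convolution with $\nabla^{j-2}v$ gives \eqref{eq:interior}.

For $b\ge0$ let $\mu_b(j)=\min\{j,b,bj/2\}$, which is non-decreasing and subadditive in $j$. Suppose that every quantity of weight $j$ is $O(r^{-a-\mu_b(j)})$. By Step~1 this holds for $b=0$. Then $\nabla^{j-2}N_0$ and $\nabla^{j-1}N_2$ are $O(r^{-2a-\mu_b(j)})$. With $b'=b+a/2$, estimate \eqref{eq:interior} for $R=r/2$ gives $\nabla^j\phi=O(r^{-a-\mu_{b'}(j)})$ for $j\ge2$. The case $j=1$ follows by interpolation between $j=0$ and $j=2$. The bounds for $\theta$ follow from $(1-\Delta)\theta=N_2-\lambda\del_2\phi$, because $(1-\Delta)^{-1}$ preserves power decay. So $b$ may be replaced by $b'$, and iteration proves \eqref{eq:symbol}.

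\emph{Step 3: expansion.} Suppose that \eqref{eq:symbol} holds for some $a>0$. Choose $a'\notin\Z$ with $\frac12\min\{a,2\}\le a'-a\le\min\{a,2\}$. Then
\begin{gather*}
\Delta_\beta\phi=\Delta^2\phi-N_0=O(r^{-a'-2}),\\
(1-\Delta)(\theta+\lambda\del_2\phi)=N_2-\lambda\Delta\del_2\phi=O(r^{-a'-1}).
\end{gather*}
Here and in the next display, each derivative of an error term gains one power of $r$. Since $\phi\to0$, the multipole expansion of the Newtonian potential in the variable $z$ gives the first of the relations
\[
\phi=\sum_{1\le l<a'}\Re(\alpha_lz^{-l})+O(r^{-a'}),\qquad\theta=-\lambda\del_2\phi+O(r^{-a'-1}),
\]
and inverting $1-\Delta$ gives the second. If some $\alpha_l$ is non-zero, we are done. Otherwise \eqref{eq:symbol} holds with $a'$ in place of $a$, and we repeat the step.

If the process never stops, then $u$ is a Schwartz function. By Proposition~\ref{prop:uc} in the appendix, $\m$ is then constant on a half-plane. Smooth solutions of the analytic elliptic system \eqref{eq:EL} are real analytic \cite{Morrey}. So $\m$ is constant, a contradiction.
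\end{proof}

\subsection{Attraction of identical solitons}

\begin{lemma}\label{lem:attract}
If $d=\deg\m$, then $I_{2d}<2I_d$.
\end{lemma}

\begin{proof}
Let $y_1=0$, let $y_2$ be a unit vector, and put $h_i=h(\cdot-y_i)$. For $0<\delta<1/8$, let $\chi_i$ be a cut-off function equal to $1$ on $D_\delta(y_i)$ and supported in $D_{2\delta}(y_i)$, with $|\nabla\chi_i|\le C/\delta$. For large $R$ set
\[
a_1=R^{-\ell}h_2(y_1),\qquad a_2=R^{-\ell}h_1(y_2).
\]
Let $\m^{(i)}$ be $\m$ corotated by the angle $a_i$ and translated to $Ry_i$. Write its far-field angles as $(a_i+\phi_i,\theta_i)$. Define $\m_R$ to be $\m^{(i)}$ on $D_{\delta R}(Ry_i)$, and elsewhere by the angles
\begin{align*}
\Phi&=(1-\chi_2)\phi_1+\chi_2a_2+(1-\chi_1)\phi_2+\chi_1a_1,\\
\Theta&=(1-\chi_2)\theta_1+(1-\chi_1)\theta_2 ,
\end{align*}
where the cut-off functions are evaluated at $x/R$. For large $R$, the field $\m_R\in\W$ has degree $2d$.

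Let $U=\R^2\setminus(D_\delta(y_1)\cup D_\delta(y_2))$, and put $g_1=\chi_1(h_2-h_2(y_1))$ and $g_2=\chi_2(h_1-h_1(y_2))$. By Proposition~\ref{prop:tail}, as $R\to\infty$ we have on $U$, together with derivatives,
\begin{align*}
R^\ell\Phi(R\,\cdot)&\to H=(h_1-g_2)+(h_2-g_1),\\
R^{\ell+1}\Theta(R\,\cdot)&\to T=-\lambda\big((1-\chi_2)\del_2h_1+(1-\chi_1)\del_2h_2\big).
\end{align*}
Hence
\[
R^{2\ell+2}e(\m_R)(R\,\cdot)\to\tfrac12\big((\del_1H)^2+\beta(\del_2H)^2\big)+\tfrac12(T+\lambda\del_2H)^2,
\]
and the left-hand side is dominated by $C_\delta(1+|x|)^{-2\ell-2}$. The same expansion applies to each $\m^{(i)}$ outside its own disk. The functions $T+\lambda\del_2H$ and $\nabla g_i$ are bounded independently of $\delta$ and supported in the two disks of radius $2\delta$. Since $E(\m^{(i)})=I_d$, we obtain
\[
\lim_{R\to\infty}R^{2\ell}\big(E(\m_R)-2I_d\big)=B(h_1-g_2,h_2-g_1)+O(\delta^2),
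\]
where $B(v,v')=\int_U\del_1v\,\del_1v'+\beta\,\del_2v\,\del_2v'\dd x$.

Let $\del_\nu=\nu_1\del_1+\beta\nu_2\del_2$, with $\nu$ the outer normal of the disks. The functions $h_i$ satisfy $\Delta_\beta h_i=0$ in $U$ and have zero flux through both circles. Moreover, $h_1-g_2$ is constant on $\del D_\delta(y_2)$, and $g_1,g_2$ have disjoint supports. Green's formula gives
\[
B(h_1-g_2,h_2-g_1)=B(h_1-g_2,h_2)-B(h_1,g_1)=\int_{\del D_\delta}h_2\,\del_\nu h_1-h_1\,\del_\nu h_2\dd s .
\]
Only the term of order $z^\ell$ in the Taylor series of $\alpha(z-z(y_2))^{-\ell}$ contributes to this integral, which equals
\[
(-1)^{\ell+1}\,2\pi\ell\sqrt\beta\,\binom{2\ell-1}{\ell}\Re\big(\alpha^2z(y_2)^{-2\ell}\big).
\]
This does not depend on $\delta$, and it is negative for a suitable direction $y_2$. Choose $\delta$ small and then $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
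For any $d\ne0$, Theorem~\ref{thm:split}, \eqref{eq:subadd} and Lemma~\ref{lem:attract} give
\[
I_{2d}\le\sum_jI_{2d_j}<2\sum_jI_{d_j}=2I_d .
\]

Let $0<|d|\le K$. Consider all decompositions $d=\sum_jd_j$ into non-zero integers with $I_d=\sum_jI_{d_j}$, including the trivial one. They satisfy $\pi\sum_j|d_j|\le I_d<4\pi K$. Choose one with the largest number of terms. Each $d_j$ is binding, since otherwise it could be decomposed further. No two terms have the same modulus. Indeed, for such a pair $I_{d_i+d_j}<I_{d_i}+I_{d_j}$, by the first part or because $I_0=0$, and then \eqref{eq:subadd} would give $I_d<\sum_jI_{d_j}$. Thus every integer in $[-K,K]$ is a signed sum of distinct binding degrees from $\{1,\dots,4K\}$. If there are $b$ such degrees, then $3^b\ge2K+1$.

If $\lambda^2\le8/9$, then $I_q\ge4\pi>I_1$ for $|q|\ge3$. Suppose that $I_2=\sum_jI_{d_j}$ with at least two non-zero $d_j$. No term can have $|d_j|=2$, so $I_2\ge2I_1$, a contradiction. Hence $2$ is binding.

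The last assertion was shown in the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Unique continuation at infinity}\label{sec:uc}

\begin{prop}\label{prop:uc}
Let $0<\lambda<1$. If a Schwartz function $u:\R^2\to\R^2$ solves \eqref{eq:system} outside a compact set, then $u$ vanishes on a half-plane.
\end{prop}

Of the nonlinearity we use only that it is smooth near the origin and vanishes there to second order. The mechanism is that, for $\lambda\ne0$, the massless and the massive modes lie on the same irreducible complex curve $\{P=0\}$. Kuchment and Vainberg \cite{KV} use irreducibility in a similar way to exclude embedded eigenvalues for very rapidly decaying potentials. Here the necessary decay has to be generated by the equation. Throughout, $g=\cL u$.

\begin{lemma}\label{lem:exp}
There is $\delta>0$ such that all derivatives of $u$ are $O(e^{-2\delta|x|})$.
\end{lemma}

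\begin{proof}
Near $\xi=0$ we have
\[
P(\xi)=\big(\xi_1^2+\rho(\xi_2)^2\big)\Big(|\xi|^2+\tfrac12+\sqrt{\tfrac14+\lambda^2\xi_2^2}\Big),
\]
where $\rho$ is real analytic, $\rho(0)=0$ and $\rho'(0)=\sqrt\beta$. In this proof we rescale $x_2$ so that $\rho'(0)=1$. Fix $\sigma>0$ so small that $\rho$ and its inverse $\rho^{-1}$ are holomorphic, with derivatives bounded by $\Lambda=1.01$, on the complex disk of radius $5\sigma$. Let $S_\sigma=(-\sigma,\sigma)^2$. For a fixed $t\ll\sigma$ put
\[
\|v\|_{n,U}=\sum_{i=1}^2\sum_{j=0}^n\frac{t^j}{j!}\|\del_i^jv\|_{L^2(U)},\qquad\|v\|_n=\|v\|_{n,\R^2}.
\]
We need four properties of these norms. Constants do not depend on $n$.

(a) Multiplication by a function that is holomorphic and bounded within distance $2t$ of $U$ costs a factor $C$. This follows from Leibniz' rule and Cauchy's estimates.

(b) Composition with $\psi=\rho^{\pm1}$ in the second variable, within $S_{4\sigma}$, costs a factor $C(n+1)\Lambda^n$. Indeed, by Cauchy's estimates the coefficient of $s^j$ in $(\psi(\xi_2+s)-\psi(\xi_2))^l$ has modulus at most $t^{-j}(\Lambda t)^l$.

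(c) There are cut-off functions $\chi_n\in C_c^\infty(S_{3\sigma})$, equal to $1$ on $S_{2\sigma}$, with $|\del_i^j\chi_n|\le(Cn/\sigma)^j$ for $j\le n$ and an absolute constant $C$, see \cite[Section~1.4]{Hormander}. Multiplication by $\chi_n$ costs a factor $e^{Cnt/\sigma}\le\Lambda^n$.

(d) For $v\in C_c^\infty(\R^2)$ we have $\|v\|_n\le C(n+3)^32^{n/2}\big\||\xi|^2v\big\|_{n+3}$. To see this, use the classical Carleman inequality
\[
\big\||x|^sV\big\|_{L^2}\le4\big\||x|^{s+2}\Delta V\big\|_{L^2},\qquad V\in\mathcal S(\R^2),\quad s=-\tfrac12,\tfrac12,\tfrac32,\dots
\]
It follows from Plancherel's theorem in the variables $(\ln r,\vartheta)$, because $|(i\mu-s-1)^2-l^2|\ge\frac14$ for $\mu\in\R$ and $l\in\Z$. Taking $s=j\pm\frac12$ gives
\[
\big\||x|^jV\big\|_{L^2}\le C\big\||x|^{j+1}\Delta V\big\|_{L^2}+C\big\||x|^{j+3}\Delta V\big\|_{L^2}.
\]
Apply this with $\hat V=v$, and use $|x|^l\le2^{l/2}(|x_1|^l+|x_2|^l)$.

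Now let $v(\xi)=\hat u(\xi_1,\rho^{-1}(\xi_2))$. Near the origin, $|\xi|^2v$ is an analytic matrix multiple of $\hat g(\xi_1,\rho^{-1}(\xi_2))$. Applying (d) to $\chi_{n+3}v$, together with (a)--(c), we get
\[
\|\hat u\|_{n,S_\sigma}\le C(n+4)^5\big(\sqrt2\,\Lambda^3\big)^n\|\hat g\|_{n+3}.
\]
Outside $S_\sigma$, property (a) applies to $(1+|\xi|^2)\cL(\xi)^{-1}$. Since $\sqrt2\,\Lambda^3<3/2$,
\[
A_n:=\big\|(1+|\xi|^2)\hat u\big\|_n\le C(3/2)^n\|\hat g\|_{n+3}.
\]

By (a) and Sobolev's inequality, $\frac{t^j}{j!}\big\|x_i^j(|u|+|\nabla u|)\big\|_{L^4}\le CA_j$. Outside a compact set, $|g|\le C(|u|+|\nabla u|)^2$. Distribute the weight $x_i^j$ evenly between the two factors and use $\binom j{\lfloor j/2\rfloor}\ge2^j/(j+1)$. This yields
\[
A_n\le C(3/2)^n\Big(1+\sum_{j\le n+3}(j+1)2^{-j}A_{\lceil j/2\rceil}^2\Big).
\]
We claim that $A_n\le MB^{(n-4)_+}$, with $M=1+A_4$ and some $B\ge2$. Suppose that $n\ge5$ and that the claim holds for smaller indices. For $j\le n+3$ we have $\lceil j/2\rceil<n$, and so
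\[
2^{-j}A^2_{\lceil j/2\rceil}\le M^22^{-j}B^{(j-7)_+}\le M^2(B/2)^{n-4}.
\]
Thus $A_n\le CM^2n^2(3/4)^nB^{n-4}$. This closes the induction for $n\ge n_0$, where $n_0$ does not depend on $B$. We choose $B$ so large that the claim holds for $n<n_0$.

Consequently $\|x_i^nu\|_{L^2}\le Cn!\,(B/t)^n$, so $e^{c|x|}u\in L^2$ for some $c>0$. Interpolation on unit disks completes the proof.
\end{proof}

After a translation, \eqref{eq:system} holds for $x_2\ge0$. Multiplying $u$ by a cut-off function of $x_2$, we may also assume that $u=0$ for $x_2\le-1$.

\begin{lemma}\label{lem:super}
For every $\mu>0$ and $j\ge0$, we have $e^{\mu x_2}\nabla^ju\in L^2(\R^2)$.
\end{lemma}

\begin{proof}
A \emph{weight} is a bounded, even, Lipschitz function $\Omega:\R\to(0,\infty)$ which is concave and non-decreasing on $[0,\infty)$. It satisfies
\begin{equation}\label{eq:concave}
\Omega(k)+\Omega(k')\ge\Omega(k+k')+\Omega(0).
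\end{equation}
Let $\mathcal F_1$ be the Fourier transform in $x_1$. We say that $v$ has \emph{rate} $\Omega$ if, for all $j\ge0$ and $\epsilon>0$,
\[
|\mathcal F_1\nabla^jv(k,x_2)|\le C_{j,\epsilon}\,e^{-(\Omega(k)-\epsilon)x_2}\qquad(k\in\R,\ x_2\ge0).
\]
Since derivatives in $x_1$ are included, such a bound holds with any additional power decay in $k$.

\emph{Step 1: if $u$ has rate $\Omega$, then $g$ has rate $\Omega+\Omega(0)$.} Expand $N$ by Taylor's formula. The monomials have degree at least two, and $\mathcal F_1$ turns them into convolutions, to which \eqref{eq:concave} applies. If the order of the expansion is high enough, the remainder has the required rate by Lemma~\ref{lem:exp}, because $\Omega$ is bounded.

\emph{Step 2: division.} Put
\[
p(k,\eta)=P(k,i\eta)=q^2-\beta q+\lambda^2k^2,\qquad q=\eta^2-k^2,
\]
and $\Gamma=\{(k,\eta)\in\R\times\C:p=0,\ \Re\eta>0\}$. We have $\del_\eta p=2\eta(2q-\beta)$ and $\del_kp=2k(\lambda^2+\beta-2q)$. If both vanish and $\eta\ne0$, then $q=\beta/2$ and $k=0$, so $p\ne0$. Hence $\nabla p\ne0$ on $\Gamma$.

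Call a weight $\Omega$ \emph{admissible} if every point of $\Gamma_\Omega=\Gamma\cap\{\Re\eta<\Omega(k)\}$ can be joined within $\Gamma_\Omega$ to a point with $\Re\eta<\delta$. We show that if $g$ has an admissible rate $\Omega$, then so has $u$.

Let $\tilde v(k,\eta)=\int e^{-ikx_1+\eta x_2}v\dd x$. The functions $\tilde u$ and $\tilde g$ are holomorphic for $|\Im k|<\delta$ and $\Re\eta<\delta$. There,
\[
p\,\tilde u=S:=\adj\cL(k,i\eta)\,\tilde g .
\]
The function $\mathcal F_1g(\cdot,x_2)$ is holomorphic in $|\Im k|<\delta$ and bounded uniformly in $x_2$. Given $k_0\in\R$ and $\epsilon>0$, it is $O(e^{-(\Omega(k_0)-\epsilon)x_2})$ on a real interval around $k_0$. By the two-constants theorem in half-disks, it is $O(e^{-(\Omega(k_0)-2\epsilon)x_2})$ on a complex neighbourhood of $k_0$. So $S$ is holomorphic on a neighbourhood in $\C^2$ of the set $\{k\in\R,\ \Re\eta<\Omega(k)\}$.

The restriction of $S$ to the smooth complex curve $\{p=0\}$ vanishes near the points of $\Gamma_\Omega$ with $\Re\eta<\delta$. By admissibility and the identity theorem, it vanishes near all of $\Gamma_\Omega$. Hence $S/p$ continues $\tilde u$ holomorphically to a neighbourhood of $\{k\in\R,\ \Re\eta<\Omega(k)\}$.

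On the set $\{k\in\R,\ 0\le\Re\eta\le\Omega(k)-\epsilon\}$, the function $S$ decays faster than any power of $|k|+|\eta|$, and $|p|\ge1$ outside a compact subset. So $\tilde u$ is bounded and rapidly decaying there. Shifting the contour of the inverse transform in $\eta$ to the line $\Re\eta=\Omega(k)-\epsilon$ shows that $u$ has rate $\Omega$.

\emph{Step 3: admissible weights.} The set $\Gamma$ is symmetric in $k$. Its part in $\{k\ge0\}$ consists of three arcs. The first is real, issues from the origin, and is given by
\[
\lambda^2k^2=q(\beta-q),\qquad\lambda^2\eta^2=q(1-q),\qquad0<q\le\beta .
\]
The other two are complex conjugate. They lie over $k\ge\beta/(2\lambda)$ and are attached to the real arc at $q=\beta/2$. On them $\Re q=\beta/2$ and $|\eta|^4=k^4+k^2$. Thus
\[
2(\Re\eta)^2=k\sqrt{k^2+1}+k^2+\beta/2,
\]
which increases with $k$.

Let $k_1=0$ if $\beta\le\frac12$. Otherwise let $k_1\le\beta/(2\lambda)$ be the value of $k$ on the real arc at $q=\frac12$. Consider
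\[
\psi=\Re\eta-\min\{|k|,k_1\}=\max\{\Re\eta-|k|,\ \Re\eta-k_1\}.
\]
On the real arc,
\[
\eta-k=\frac{\lambda\sqrt q}{\sqrt{1-q}+\sqrt{\beta-q}}
\]
increases with $q$. Moreover, $\eta$ increases for $q\le\frac12$, while $k\le k_1$ for $q\ge\frac12$. On the complex arcs $k\ge k_1$. So $\psi$ starts from $0$ at the origin and increases strictly along all three arcs.

It follows that $\Omega_s(k)=s+\min\{|k|,k_1\}$ is admissible for every $s>0$, since $\Gamma_{\Omega_s}=\Gamma\cap\{\psi<s\}$. Furthermore, for small $s_0\in(0,\delta)$ the set $\Gamma_{\Omega_{s_0}}$ lies in $\{\Re\eta<\delta\}$. Then every weight below $\Omega_{s_0}$ is admissible too.

\emph{Step 4: iteration.} By Lemma~\ref{lem:exp}, $u$ has the constant rate $s_0$. Steps~1 and~2 allow us to pass from a rate $\Omega\ge s_0$ to any admissible weight below $\Omega+s_0$. We first run through $\min\{\Omega_{s_0},js_0\}$, $j=1,2,\dots$, and reach $\Omega_{s_0}$ after finitely many steps. We then run through $\Omega_{js_0}$, $j=2,3,\dots$ Hence $u$ has every constant rate, and Plancherel's theorem gives the claim.
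\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uc}]
Let $M(\mu)=\|e^{\mu x_2}u\|_{L^2}$. Malgrange's inequality, see \cite[Section~7.3]{Hormander}, states that
\[
|v(\eta)|\le\frac1{2\pi}\int_0^{2\pi}|(pv)(\eta+e^{is})|\dd s
\]
for entire functions $v$ and monic polynomials $p$. By Lemma~\ref{lem:super}, it applies to $\tilde u(k,\cdot)$ and $p(k,\cdot)$. With Plancherel's theorem we obtain
\[
M(\mu)\le\sup_{|\nu-\mu|\le1}\|e^{\nu x_2}P(D)u\|_{L^2}.
\]
For $x_2\ge0$ we have $|P(D)u|=|\adj\cL\,g|\le C\sum_{j\le3}|\nabla^ju|^2$. On every half-plane, $\|u\|_{W^{3,4}}\le C\|u\|_{L^2}^{3/4}\|u\|_{H^{16}}^{1/4}$. Hence
\[
\|P(D)u\|^2_{L^2(x_2>y)}\le CM(\mu)^3e^{-3\mu y}\qquad(y\ge0).
\]
Integrating against $2\nu e^{2\nu y}\dd y$, for $0\le\nu\le\frac32\mu-1$, gives
\[
M\big(\tfrac32\mu-2\big)^2\le C\big(1+\mu M(\mu)^3\big)\qquad(\mu\ge4).
\]
For $\mu_j=4+(3/2)^j$ this implies
\[
\ln\big(1+M(\mu_{j+1})\big)\le\tfrac32\ln\big(1+M(\mu_j)\big)+C(j+1).
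\]
Therefore $M(\mu_j)\le e^{C'\mu_j}$ for all $j$, which forces $u=0$ on $\{x_2>C'\}$.
\end{proof}

\end{document}
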